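\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ce}{\coloneqq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\fer}[3]{f_{\alpha_{#1};\,#2\times K_{#3}}}

\title{A Short Proof of the Upper Bound for\\ Multicolor Erd\H{o}s--Rogers Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the upper bound of Liu, Luo, and Ouyang on multicolor Erd\H{o}s--Rogers functions. Suppose that $K_s$ has an $\ell$-edge-coloring with no monochromatic $K_b$. We construct an $n$-vertex graph that has a $t$-edge-coloring with no monochromatic $K_b$, and whose $K_s$-free vertex sets all have size $O(n^{1/(\lfloor t/\ell\rfloor+1)}\log^{13} n)$. The proof consists of three union bounds. It uses neither hypergraph containers nor a Behrend-type construction, and it replaces the factor $n^{o(1)}$ in the original bound by a power of $\log n$.
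\end{abstract}

\section{Introduction} \label{sec:int}
The off-diagonal Ramsey problem asks how small the independence number of a $K_b$-free graph on $n$ vertices can be. In 1962, Erd\H{o}s and Rogers~\cite{ER62} asked the same question for $\alpha_s(G)$, the largest size of a vertex set of $G$ spanning no $K_s$. The minimum of $\alpha_s(G)$ over all $K_b$-free graphs $G$ on $n$ vertices is the \emph{Erd\H{o}s--Rogers function} $f_{s,b}(n)$.

Following the upper bounds in~\cite{DR11, Wol13, DRR14, MV25}, Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV26} recently proved that $f_{s,s+1}(n)=\Theta(\sqrt{n\log n})$. For larger $b$, we refer to the work of Brada\v{c}, Janzer, and Sarkar~\cite{BJS26}, and for graphs other than cliques, to~\cite{MV26, MSV26}.

Our subject is the multicolor version introduced by Liu, Luo, and Ouyang~\cite{LLO25}. Call a graph \emph{$(t\times K_b)$-free} if its edges can be colored with at most $t$ colors so that no copy of $K_b$ is monochromatic. Here $t\times K_b$ abbreviates the list $K_b,\ldots,K_b$ of length $t$. The Ramsey number $r_t(b)$ is the order of the smallest complete graph without such a coloring.

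\begin{definition*}[Multicolor Erd\H{o}s--Rogers function~\cite{LLO25}]
For integers $s\ge2$, $t\ge1$, and $b\ge3$, put
\[ \fer{s}{t}{b}(n) \ce \min\bigl\{\alpha_s(G) \colon |V(G)|=n \text{ and $G$ is $(t\times K_b)$-free}\bigr\}. \]
\end{definition*}

Alon and R\"odl~\cite{AR05} proved that $\fer{2}{t}{3}(n)$ equals $n^{1/(t+1)}$ up to a polylogarithmic factor, and Andrades, Campos, and Morris~\cite{ACM26} have since determined its order of magnitude. The main theorem of Liu, Luo, and Ouyang~\cite[Theorem~1.1]{LLO25} gives an upper bound for all $s$, $t$, and $b$. We reprove it in the following stronger form, in which $O(\log^{13}n)$ takes the place of their factor $n^{o(1)}$.

\begin{theorem} \label{thm:main}
Let $s\ge2$, $t\ge1$, and $b\ge3$ be integers, and let $\ell$ be the least positive integer with $r_\ell(b)>s$. Then
\[ \fer{s}{t}{b}(n) = O\bigl(n^{1/(\lfloor t/\ell\rfloor+1)}\log^{13}n\bigr). \]
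\end{theorem}

The proof in~\cite{LLO25} builds an $\ell$-colored base graph from a hypergraph of Erd\H{o}s, Frankl, and R\"odl~\cite{EFR86}, which rests on Behrend's construction~\cite{Beh46}. It proves a balanced supersaturation property for the copies of $K_s$, transfers this property to blow-ups, and iterates the Hypergraph Container Lemma~\cite{BMS15, ST15} to count the $K_s$-free sets of a blow-up. It then overlays $\lfloor t/\ell\rfloor$ blow-ups at random and samples vertices.

We also overlay blow-ups of a base graph, but two observations remove the rest of this machinery. The first is that the overlay needs no information on the $K_s$-free sets of the base graph beyond their maximum size. If that size is at most $a$, then the family of \emph{all} $a$-sets is already a small enough family of containers. The second is that unwanted triangles need not be excluded in advance. We work with a random set of points in an affine plane and delete every edge of every triangle that does not lie on a line. The loss can be controlled one line at a time, on sets of polylogarithmic size.

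A degree argument from~\cite{LLO25} shows that Theorem~\ref{thm:main} is tight up to the logarithmic factor in infinitely many cases. We use the convention $r_0(3)=2$.

\begin{corollary} \label{cor:tight}
If $r_{t-1}(3)\le s<r_t(3)$, then
\[ \Omega(n^{1/2}) \le \fer{s}{t}{3}(n) \le O(n^{1/2}\log^{13}n). \]
In particular, this holds for $t=2$ and $s\in\{3,4,5\}$.
\end{corollary}

\medskip

\noindent\textbf{Notation and Organization.}
The integers $s,t,b,\ell$ are fixed as in Theorem~\ref{thm:main}, and implicit constants may depend on them. Logarithms are natural, and $[n]=\{1,\ldots,n\}$. We construct the base graph in Section~\ref{sec:constr} and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:tight} in Section~\ref{sec:upper}. The only outside result used in these proofs is Bertrand's postulate. Section~\ref{sec:con} contains a few remarks.

\section{The Affine Plane Construction} \label{sec:constr}
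The idea of placing random blow-ups of $K_s$ on the lines of a finite geometry is due to Dudek and R\"odl~\cite{DR11}. Wolfovitz~\cite{Wol13} and Dudek, Retter, and R\"odl~\cite{DRR14} applied it to a sparse family of lines in a plane and added an edge-deletion step. Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV26} destroy, as we do, all triangles that do not lie in a single blow-up. Their analysis is much finer than ours and gives sharper bounds. The new ingredient here is Lemma~\ref{lem:points}, which handles the deletion locally and without reference to the blow-ups.

Let $p$ be a sufficiently large prime, and set
\[ R\ce\lceil 3s\log p\rceil, \qquad k\ce R^3, \qquad M\ce\Bigl\lfloor\frac{p^2}{4s^2R^4}\Bigr\rfloor. \]
Fix any $R$ directions in the plane $\F_p^2$, and let $\mL$ be the set of the $Rp$ lines in these directions. Every point lies on exactly $R$ lines of $\mL$.

We first split each line into $s$ parts. The union bound in the next proof is essentially the one used by Mubayi and Verstra\"ete~\cite{MV26}.

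\begin{lemma} \label{lem:labels}
There are labelings $\lambda_L\colon L\to[s]$, one for each $L\in\mL$, with the following property. For every set $X$ of at least $kRp$ points, there is a line $L\in\mL$ such that $\lambda_L$ takes each value in $[s]$ at least $k$ times on $X\cap L$.
\end{lemma}

\begin{proof}
Put $m\ce|\mL|=Rp$, and choose all the labels $\lambda_L(x)$ independently and uniformly. Call a set $Y$ of $m$ points \emph{bad} if $\lambda_L(Y\cap L)\ne[s]$ for every $L\in\mL$. There are at most $p^{2m}$ choices for $Y$, and $s^m$ ways to prescribe a missing label on each line. Each of the $Rm$ incidences between $Y$ and $\mL$ avoids the prescribed label with probability $1-1/s$. So a bad set exists with probability at most
\[ p^{2m}s^m(1-1/s)^{Rm} \le \bigl(sp^2e^{-R/s}\bigr)^m \le (s/p)^m<1. \]

Fix labelings with no bad set. Suppose that $|X|\ge km$ and that, for every $L\in\mL$, some label occurs at most $k-1$ times on $X\cap L$. For each $L$, choose such a label and remove from $X$ the points that carry it on $L$. At least $km-(k-1)m=m$ points remain, and any $m$ of them form a bad set, a contradiction.
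\end{proof}

Next, we choose the vertex set. Say that two distinct points are \emph{aligned} if some line of $\mL$ contains both. For distinct points $x,y$ on a line $L\in\mL$, we say that a point $z$ \emph{blocks} the pair $\{x,y\}$ if $z\notin L$ and $z$ is aligned with both $x$ and $y$.

\begin{lemma} \label{lem:points}
There is a set $P$ of $M$ points such that, for every $L\in\mL$ and every $S\subseteq L$ of size $sk$, fewer than $k^2$ pairs in $S$ are blocked by points of $P$.
\end{lemma}

\begin{proof}
Given $L$ and $S$, let $B_S$ be the set of points of the plane that block some pair in $S$. A point blocking $\{x,y\}$ is the intersection of two distinct lines of $\mL$, one through $x$ and one through $y$. Hence
\[ |B_S|\le\binom{sk}{2}R^2\le \frac{s^2R^8}{2}. \]
Let $P$ be a uniformly random set of $M$ points, and put $h\ce R^4$. Any given $h$ points all lie in $P$ with probability at most $(M/p^2)^h$, so
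\[ \mathbb{P}\bigl(|P\cap B_S|\ge h\bigr) \le \binom{|B_S|}{h}\Bigl(\frac{M}{p^2}\Bigr)^h \le \Bigl(\frac{e|B_S|}{R^4}\cdot\frac{1}{4s^2R^4}\Bigr)^h \le \Bigl(\frac e8\Bigr)^h<e^{-h}. \]
The set $S$ determines $L$, and there are at most $p^{2sk}\le e^{Rk}=e^h$ choices for $S$. We can therefore fix $P$ with $|P\cap B_S|<h$ for every $S$. A point outside $L$ is aligned with at most $R$ points of $L$, so it blocks at most $R^2$ pairs in $S$. In total, the points of $P$ block fewer than $hR^2=k^2$ pairs in $S$.
\end{proof}

The base graph is now obtained with no further random choices.

\begin{proposition} \label{prop:base}
There is an $(\ell\times K_b)$-free graph $G$ on $M$ vertices with $\alpha_s(G)<R^4p$.
\end{proposition}

\begin{proof}
Take the labelings from Lemma~\ref{lem:labels} and the set $P$ from Lemma~\ref{lem:points}. As $r_\ell(b)>s$, the complete graph on $[s]$ has an $\ell$-edge-coloring $\chi$ with no monochromatic $K_b$. Define $G$ on the vertex set $P$ by joining $x$ and $y$ if they lie on a line $L\in\mL$, the labels $\lambda_L(x)$ and $\lambda_L(y)$ differ, and no point of $P$ blocks $\{x,y\}$. Give this edge the color $\chi(\lambda_L(x),\lambda_L(y))$.

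Consider a copy of $K_b$ in $G$, and let $L$ be the line through one of its edges $xy$. All its vertices lie on $L$, since a vertex outside $L$ would block $\{x,y\}$. Thus $\lambda_L$ maps this copy injectively into $[s]$ and preserves the colors of its edges. By the choice of $\chi$, the copy is not monochromatic.

Now let $X\subseteq P$ have size at least $R^4p=kRp$. Lemma~\ref{lem:labels} gives a line $L\in\mL$ and $k$-sets $S_1,\ldots,S_s\subseteq X\cap L$ such that $\lambda_L$ equals $i$ on $S_i$. There are $k^s$ ways to select one point from each $S_i$. By Lemma~\ref{lem:points}, fewer than $k^2$ pairs in $S_1\cup\cdots\cup S_s$ are blocked by points of $P$, and each such pair occurs in at most $k^{s-2}$ selections. So some selection contains no such pair, and it spans a $K_s$ in $G[X]$.
\end{proof}

\section{Upper Bounds from a Random Overlay} \label{sec:upper}
In this section, we pass from $\ell$ colors to $t$ colors. We use the random overlay of Alon and R\"odl~\cite{AR05} (see also~\cite{HW20}), written in terms of random maps as in~\cite{Saw22}. In this form it is a randomized graph product in the sense of Berman and Schnitger~\cite{BS92} and Feige~\cite{Fei97}. Estimates similar to the one below, for sets with two small projections, appear in~\cite[Section~3]{MSV26} and~\cite[Section~4]{ACM26}. Our point is that this estimate alone can replace the container argument of~\cite{LLO25}.

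\begin{lemma} \label{lem:overlay}
Let $G$ be an $(\ell\times K_b)$-free graph on $M\ge2$ vertices. Let $a$ and $q$ be positive integers with $\alpha_s(G)\le a\le M$, and put $w\ce\lceil qa\log M\rceil$. Then
\[ \fer{s}{q\ell}{b}(n)<w \qquad\text{whenever}\qquad 1\le n\le e^{-2}\,w\,(M/a)^q. \]
\end{lemma}

\begin{proof}
Choose maps $\phi_1,\ldots,\phi_q\colon[n]\to V(G)$ independently and uniformly at random. Let $H_i$ be the graph on $[n]$ in which $uv$ is an edge exactly when $\phi_i(u)\phi_i(v)\in E(G)$. Since $\phi_i$ is injective on every clique of $H_i$, pulling back the coloring of $G$ shows that $H_i$ is $(\ell\times K_b)$-free. Use disjoint palettes for $H_1,\ldots,H_q$, and color each edge of $H\ce H_1\cup\cdots\cup H_q$ as in the first $H_i$ that contains it. This shows that $H$ is $(q\ell\times K_b)$-free.

Suppose that a $w$-set $W\subseteq[n]$ spans no $K_s$ in $H$. Then $\phi_i(W)$ spans no $K_s$ in $G$, because such a clique would lift to $H_i[W]$ by choosing one preimage of each vertex. Hence there are $a$-sets $A_1,\ldots,A_q\subseteq V(G)$ with $\phi_i(W)\subseteq A_i$ for all $i$. For fixed $W,A_1,\ldots,A_q$, these inclusions all hold with probability $(a/M)^{qw}$. Therefore
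\[ \mathbb{P}\bigl(\alpha_s(H)\ge w\bigr) \le \binom{M}{a}^q\binom nw\Bigl(\frac aM\Bigr)^{qw} < M^{qa}\Bigl(\frac{en}{w}\Bigl(\frac aM\Bigr)^q\Bigr)^w \le M^{qa}e^{-w}\le1. \qedhere \]
\end{proof}

It remains to choose the prime $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q\ce\lfloor t/\ell\rfloor$. The claim is trivial for $q=0$, so assume that $q\ge1$ and that $n$ is large. By Bertrand's postulate, there is a prime
\[ p=\Theta\bigl(n^{1/(q+1)}\log^8n\bigr). \]
Let $G$ be the graph given by Proposition~\ref{prop:base}, and put $a\ce R^4p$ and $w\ce\lceil qa\log M\rceil$. Both $R$ and $\log M$ are $\Theta(\log n)$, so
\[ \frac Ma=\Theta\Bigl(\frac{p}{R^8}\Bigr)=\Theta\bigl(n^{1/(q+1)}\bigr) \qquad\text{and}\qquad w=\Theta\bigl(n^{1/(q+1)}\log^{13}n\bigr). \]
In particular, $a\le M$, and $w(M/a)^q=\Theta(n\log^{13}n)$ exceeds $e^2n$. Since $q\ell\le t$, Lemma~\ref{lem:overlay} gives $\fer{s}{t}{b}(n)\le\fer{s}{q\ell}{b}(n)<w$.
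\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Here $b=3$ and $\ell=t$, so Theorem~\ref{thm:main} gives the upper bound. For the lower bound, consider an $n$-vertex graph $G$ with a $t$-edge-coloring that has no monochromatic triangle. The neighbors of a vertex in a given color span no edge of that color. As $r_{t-1}(3)\le s$, they span no $K_s$. Thus $G$ has maximum degree at most $t\alpha_s(G)$. Choosing an independent set greedily, we get $\alpha_s(G)\ge n/(t\alpha_s(G)+1)$, and so $\alpha_s(G)\ge\sqrt{n/(t+1)}$. The last assertion follows from $r_1(3)=3$ and $r_2(3)=6$.
\end{proof}

\section{Concluding Remarks} \label{sec:con}
The uncolored graph in Proposition~\ref{prop:base} does not depend on $\chi$, so the forbidden cliques may have different sizes. Suppose that $K_{i_j}$ is forbidden in color $j$, and that there are $q$ disjoint sets of colors, each of which suffices to color $K_s$ without a forbidden clique. Coloring $H_i$ with the $i$-th set gives an admissible $n$-vertex graph $H$ with $\alpha_s(H)=O(n^{1/(q+1)}\log^{13}n)$.

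We have not optimized the power of $\log n$. Since Lemma~\ref{lem:overlay} accepts any base graph, one can lower it by using a deeper construction. In the graph of Morris, Sahasrabudhe, and Verstra\"ete~\cite[Section~2]{MSV26}, every edge lies in a unique one of the chosen blow-ups of $K_s$, and every triangle lies within one of them. Coloring each blow-up by $\chi$ shows that this graph is $(\ell\times K_b)$-free. They prove that, on $M$ vertices, it has $\alpha_s=O(\sqrt{M\log M})$. With $q=\lfloor t/\ell\rfloor$, their result thus gives $\fer{s}{t}{b}(n)=O(\sqrt{n\log n})$ when $q=1$, and together with Lemma~\ref{lem:overlay} it gives
\[ \fer{s}{t}{b}(n)=O\bigl(n^{1/(q+1)}(\log n)^{2q/(q+1)}\bigr) \]
for every $q\ge1$.

None of this changes the power of $n$, and we have not revisited the recursive lower bounds of~\cite[Theorem~1.3]{LLO25}, which are proved by a separate elementary argument. For example, the problem raised in~\cite{LLO25} of locating the exponent of $\fer{5}{3}{3}(n)$ within $[5/11,1/2]$ is untouched by our proof.

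\end{document}
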